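\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,palatino,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\card}[1]{\left\vert #1\right\vert}

\title{Near-linear Size Hypergraph Cut Sparsifiers from Greedy Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cut sparsifier of a hypergraph is a reweighted subset of its hyperedges in
which every cut keeps its weight up to a factor of $1\pm\eps$. Chen, Khanna, and
Nagda (2020) proved that every weighted hypergraph with $n$ vertices and $m$
hyperedges has a cut sparsifier with $O(n\log n/\eps^2)$ hyperedges, and that
one can be found in $\tilde O(mn+n^{10}/\eps^7)$ time.

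We give a short and elementary proof of this theorem, with running time
$O(mn\log m)$. The algorithm greedily builds a collection of ordinary forests,
taking at most one pair of vertices from each hyperedge. It keeps the hyperedges
that supplied a pair, randomly halves the others, and repeats. The analysis
consists of the gambler's ruin bound and a union bound over the subsets of a
forest.
\end{abstract}

\section{Introduction}

Many algorithms depend on their input graph only through the weights of its
cuts, and can therefore be run on any smaller graph with nearly the same cuts.
Bencz\'ur and Karger~\cite{BK96} showed that $O(n\log n/\eps^2)$ reweighted
edges of an $n$-vertex graph are enough to preserve all cuts up to a factor of
$1\pm\eps$. For hypergraphs whose hyperedges have at most $r$ vertices, Kogan
and Krauthgamer~\cite{KK15} obtained sparsifiers with $O(n(r+\log n)/\eps^2)$
hyperedges. Chen, Khanna, and Nagda~\cite{CKN20} removed the dependence on $r$,
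with an algorithm that runs in $\tilde O(mn+n^{10}/\eps^7)$ time on $m$
hyperedges (the $\tilde O$ hides logarithmic factors, including $\log m$). In
this work, we give a simple proof of their theorem, in the following slightly
stronger form.

\begin{theorem}\label{thm:main}
Fix a constant $d\ge1$. There is a randomized algorithm that takes a weighted
hypergraph $H$ with $n$ vertices and $m$ hyperedges and a number $0<\eps<1$,
runs in $O(mn\log m)$ time, and outputs $O(\frac{n\log n}{\eps^2})$ reweighted
hyperedges of $H$. With probability at least $1-n^{-d}$, they form a
$(1\pm\eps)$-approximate cut sparsifier of $H$.
\end{theorem}

The weights are arbitrary, and $\eps$ may be arbitrarily small compared with
$1/n$.

The idea of the proof is as follows. A hypergraph can have exponentially many
cuts of nearly minimum weight, which defeats a direct union bound. We set aside
at most $kn$ \emph{protected} hyperedges and take one pair of vertices from
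each. The pairs form $k$ forests, and every remaining \emph{free} hyperedge lies
inside a component of each forest. If a cut crosses $s$ hyperedges, then it
crosses at most $s/k$ edges of some forest, and these few forest edges determine
which free hyperedges it crosses. As far as the free hyperedges can tell, there
are thus only about $n^{s/k}$ cuts of size $s$. This is few enough that
discarding a random half of the free hyperedges, and doubling the rest, causes a
relative error of $O(\sqrt{\log n/k})$. We take $k\approx m/2n$ and repeat, and
the errors form a geometric series. Weights are handled by scanning the
hyperedges from heaviest to lightest.

\smallskip\noindent
{\bf Related Work:}
The proof in~\cite{CKN20} spreads the weight of each hyperedge over a clique,
and balances the edge strengths of the resulting graph by a local search. It
then couples the sampling to the Bencz\'ur-Karger analysis of that graph, and
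uses two earlier sparsification algorithms and a contraction argument to reach
its running time. We know of two other routes to the same size bound.
Quanrud~\cite{Qua24} derives it from a sparsification theorem for the quotients
of a polymatroid. That proof needs a counting bound for quotients, a strength
decomposition with a sampling analysis across its levels, and an algorithm for
estimating strengths. Liu and Zhang~\cite{LZ26}, sharpening the work of
Lee~\cite{Lee23} and of Jambulapati, Liu, and Sidford~\cite{JLS23}, derive it
from balanced effective resistances and Talagrand's generic chaining. Both routes
give more than we do, namely multiway cuts and spectral approximation,
respectively. Code sparsification~\cite{KPS24,KPS25} also applies to hypergraph
cuts, with additional logarithmic factors. The proof given here has no
strengths, resistances, balancing, random contraction, chaining, or weight
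classes, and it does not rely on any of the cited results.

Several of our ingredients are borrowed. Successive spanning forests are the
sparse certificates of Nagamochi and Ibaraki~\cite{NI92}. Fung, Hariharan,
Harvey, and Panigrahi~\cite{FHHP19} use them for sparsification, and also count
cuts only through their intersections with the edges being sampled. Keeping a
certificate, sampling the other edges at a constant rate, and repeating is the
scheme of Koutis and Xu~\cite{KX16}. The algorithm closest to ours is its
version for graph cuts by Abraham, Durfee, Koutis, Krinninger, and
Peng~\cite{ADKKP16}, which keeps a bundle of approximately maximum spanning
forests and loses further logarithmic factors. Oko, Sakaue, and
Tanigawa~\cite{OST23} apply the scheme to hypergraphs with geometrically growing
errors, and Khanna, Putterman, and Sudan~\cite{KPS25} set aside disjoint
spanning sets to sparsify codes. Describing a cut by the few edges it crosses in
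one tree of a packing is due to Karger~\cite{Kar00}. Representing a hyperedge by
one of its pairs underlies Lorea's hypergraphic matroid~\cite{Lor75}, and can be
seen as an integral form of the auxiliary graph in~\cite{CKN20}. Our
contribution is the observation that a greedy choice of pairs already suffices,
together with an analysis by prefixes that handles all weights and all $\eps$
without losing a logarithm.

\medskip\noindent
{\bf Organization:}
Section~\ref{sec:prelims} contains notation and the one probabilistic estimate
that we need. Section~\ref{sec:overview} defines forest packings and the halving
step. We construct the packings in Section~\ref{sec:packing}, analyze the
halving step in Section~\ref{sec:halving}, and iterate it to prove
Theorem~\ref{thm:main} in Section~\ref{sec:iterate}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

A \emph{weighted hypergraph} $H=(V,E,w)$ has a set $V$ of $n\ge2$ vertices, a
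multiset $E$ of $m$ subsets of $V$, and weights $w:E\to\mathbb R_{\ge0}$. For a
collection $X$ of edges or hyperedges and a set $S\subseteq V$, let
$\delta_X(S)$ consist of the members of $X$ that meet both $S$ and
$V\setminus S$. For a function $g$ on $X$, we write $g(X)=\sum_{e\in X}g(e)$. A
hypergraph $(V,E',w')$ with $E'\subseteq E$ is a \emph{$(1\pm\eps)$-approximate
cut sparsifier} of $H$ if
\[
\card{w'(\delta_{E'}(S))-w(\delta_E(S))}\le\eps\,w(\delta_E(S))
\qquad\text{for all }S\subseteq V.
\]
A \emph{forest} is always an ordinary acyclic graph on $V$, identified with its
edge set. It \emph{spans} a hyperedge $e$ if all vertices of $e$ lie in one of
its components. Adding or comparing two weights takes unit time.

\subsection{The Gambler's Ruin Bound}

The following bound is classical (it is a case of Ville's maximal inequality).
We include its proof.

\begin{lemma}\label{lem:walk}
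Let $\sigma_1,\dots,\sigma_N$ be independent uniform signs in $\{-1,+1\}$, and
let $\eta,b>0$. With probability at least $1-2\exp(-2\eta b)$, we have
$\card{\sigma_1+\dots+\sigma_t}\le\eta t+b$ for all $0\le t\le N$.
\end{lemma}

\begin{proof}
For real $b$, let $q_N(b)$ be the probability that
$\sigma_1+\dots+\sigma_t>\eta t+b$ for some $0\le t\le N$. By symmetry it is
enough to show $q_N(b)\le\exp(-2\eta b)$. This is clear if $b\le0$ or $N=0$.
Otherwise, conditioning on $\sigma_1$ and using induction on $N$,
\[
q_N(b)=\tfrac12q_{N-1}(b+\eta-1)+\tfrac12q_{N-1}(b+\eta+1)
\le\exp(-2\eta b-2\eta^2)\cosh(2\eta),
\]
and $\cosh(2\eta)\le\exp(2\eta^2)$.
\end{proof}

\section{Construction of Cut Sparsifiers by Halving}\label{sec:overview}

\subsection{Overview of Our Approach}

We want to protect a small set of hyperedges so that the others can safely be
halved. In a graph, one protects $k$ successive spanning forests. The obvious
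analogue is to protect $k$ successive minimal connected subhypergraphs, but this
fails.

\begin{example}\label{ex:path}
Let $2\le k<n$, and let $H$ consist of $k$ copies of the hyperedge $V$ and the
$n-1$ edges of a path, all of weight $1$. Each copy of $V$ is connected by
itself, so we might protect only these copies. Now delete at least half of the
path edges. Some cut crosses the path in exactly the deleted edges, and its
weight falls from at least $k+(n-1)/2$ to $k$. A small relative error therefore
requires $k=\Omega(n)$.
\end{example}

The trouble is that a large hyperedge gets credit for joining many components,
although it adds only one unit to a cut. We therefore let each protected
hyperedge join just \emph{two} components, however many it meets. In
Example~\ref{ex:path}, the copies of $V$ then supply only $k$ edges of the first
forest, and the whole path ends up protected.

\subsection{Construction of the Cut Sparsifier}

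Number the hyperedges so that $w(e_1)\ge\dots\ge w(e_m)$, and let
$E_j=\{e_1,\dots,e_j\}$.

\begin{definition}\label{def:packing}
A \emph{$k$-forest packing} of $H$ consists of forests $F_1,\dots,F_k$ and a
partition of $E$ into a set $K$ of \emph{protected} hyperedges and a set $R$ of
\emph{free} hyperedges, with two properties.
\begin{enumerate}
\item[(1)] There is a bijection from the disjoint union of $F_1,\dots,F_k$ to
$K$ that maps each forest edge to a hyperedge containing both of its endpoints,
called its \emph{owner}.
\item[(2)] Let $F_i^j$ be the set of edges of $F_i$ whose owners are in $E_j$.
If $e_j$ is free, then $F_i^j$ spans $e_j$ for every $i$.
\end{enumerate}
We write $K_j=K\cap E_j$ and $R_j=R\cap E_j$.
\end{definition}

In Section~\ref{sec:packing} we show that the greedy algorithm finds such a
packing.

\begin{theorem}\label{thm:packing}
For every integer $1\le k<m$, a $k$-forest packing of $H$ can be found
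deterministically in $O(mn\log m)$ time.
\end{theorem}

Given a packing, the \emph{halving step} assigns to each free hyperedge $e$ an
independent uniform sign $\sigma(e)\in\{-1,+1\}$. It deletes the larger of the
two sign classes (either one in case of a tie) and doubles the weights in the
other. Protected hyperedges are unchanged. Call the result $H'=(V,E',w')$. The
next theorem is proved in Section~\ref{sec:halving}.

\begin{theorem}\label{thm:halving}
Let $L\ge\ln(2n)$ and $\eta=\sqrt{L/k}$. For any $k$-forest packing of $H$, with
probability at least $1-8n\exp(-L)$, the hypergraph $H'$ is a
$(1\pm\eta)$-approximate cut sparsifier of $H$.
\end{theorem}

\section{Finding a $k$-Forest Packing}\label{sec:packing}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Sort the hyperedges, start with $k$ empty forests, and process $e_1,\dots,e_m$
in order as follows.
\begin{quote}
If every forest spans $e_j$, declare $e_j$ free. Otherwise declare $e_j$
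protected, take the first forest $F_i$ that does not span it, choose
$u,v\in e_j$ in different components of $F_i$, and add the edge $uv$ to $F_i$
with owner $e_j$.
\end{quote}
Each $F_i$ stays acyclic, and $F_i^j$ is its state after step $j$. So both
properties hold.

When $uv$ is added to $F_i$ with $i>1$, the vertices $u$ and $v$ are already
connected in $F_{i-1}$. Hence, at all times, every hyperedge spanned by $F_i$ is
spanned by $F_{i-1}$, and we can use binary search to find the first forest that
does not span $e_j$. Store the components of each forest as an array of $n$
labels. Testing whether a forest spans $e_j$ takes $O(n)$ time, and so does
relabeling after an insertion. The total time, including sorting, is
$O(mn\log m)$.
\end{proof}

\section{Constructing a Cut Sparsifier from a $k$-Forest Packing}
\label{sec:halving}

In this section we prove Theorem~\ref{thm:halving}. The packing is fixed, and
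only the signs are random. Call an index $i$ \emph{good} if
\begin{equation}\label{eq:good}
\card{\sigma(\delta_{R_j}(S))}\le
\eta\card{\delta_{R_j}(S)}+\frac{\eta k}{2}\,\big\vert\delta_{F_i^j}(S)\big\vert
\qquad\text{for all $S\subseteq V$ and all $1\le j\le m$.}
\end{equation}

\begin{lemma}\label{lem:good}
Each index $i$ is good with probability at least $1-4n\exp(-L)$.
\end{lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:halving}]
By Lemma~\ref{lem:good} and Markov's inequality, with probability at least
$1-8n\exp(-L)$ at least $k/2$ indices are good. Assume that this happens, and
fix $S\subseteq V$.

If a forest edge crosses the cut, then so does its owner. Owners are distinct,
so for each $j$,
\[
\sum_{i=1}^k\big\vert\delta_{F_i^j}(S)\big\vert\le\card{\delta_{K_j}(S)}.
\]
Some good index $i$ therefore has
$\vert\delta_{F_i^j}(S)\vert\le\frac2k\vert\delta_{K_j}(S)\vert$. Using
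\eqref{eq:good} for this index, we get
\begin{equation}\label{eq:prefix}
\card{\sigma(\delta_{R_j}(S))}\le
\eta\card{\delta_{R_j}(S)}+\eta\card{\delta_{K_j}(S)}
=\eta\card{\delta_{E_j}(S)}\qquad\text{for every }j.
\end{equation}

It remains to bring in the weights. Let $c_j=w(e_j)-w(e_{j+1})$ for $j<m$, and
let $c_m=w(e_m)$. Then $c_j\ge0$ and $w(e)=\sum_{j:\,e\in E_j}c_j$. If $\tau$ is
the sign of the class that was kept, the halving step changes the weight of each
free hyperedge $e$ by $\tau\sigma(e)w(e)$. So by \eqref{eq:prefix},
\begin{align*}
\card{w'(\delta_{E'}(S))-w(\delta_E(S))}
&=\Big\vert\sum_{e\in\delta_R(S)}\sigma(e)w(e)\Big\vert
=\Big\vert\sum_{j=1}^m c_j\,\sigma(\delta_{R_j}(S))\Big\vert\\
&\le\eta\sum_{j=1}^m c_j\card{\delta_{E_j}(S)}
=\eta\,w(\delta_E(S)).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Lemma~\ref{lem:good}}

Fix $i$, write $F=F_i$ and $F^j=F_i^j$, and choose a root in each component of
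$F$. For $A\subseteq F$, let $S_A$ be the set of vertices whose path to the root
contains an odd number of edges of $A$. Then $\delta_F(S_A)=A$, and
$S_\emptyset=\emptyset$. The next claim lets us replace an arbitrary cut by one
of the cuts $S_A$.

\begin{claim}\label{cla:determined}
Let $S\subseteq V$, let $1\le j\le m$, and let $A=\delta_{F^j}(S)$. Then
$\delta_{R_j}(S)=\delta_{R_j}(S_A)$.
\end{claim}

\begin{proof}
Since $A\subseteq F^j$, we have $\delta_{F^j}(S_A)=A=\delta_{F^j}(S)$. Let
$e\in R_j$. By property~(2), and since $F^1\subseteq\dots\subseteq F^j$, any two
vertices $u,v\in e$ are joined by a path in $F^j$. Each of $S$ and $S_A$
separates $u$ from $v$ exactly when this path contains an odd number of edges of
$A$. So $e$ crosses both cuts or neither.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
For each nonempty $A\subseteq F$, list the hyperedges of $\delta_R(S_A)$ in the
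order $e_1,\dots,e_m$. This list does not depend on the signs, and every
$\delta_{R_j}(S_A)$ is an initial segment of it. Apply Lemma~\ref{lem:walk} to
the signs along the list, with $b=\eta k\card A/2$, so that $2\eta b=L\card A$.
Except with probability at most $2\exp(-L\card A)$, we get
\begin{equation}\label{eq:A}
\card{\sigma(\delta_{R_j}(S_A))}\le
\eta\card{\delta_{R_j}(S_A)}+\frac{\eta k}{2}\card A\qquad\text{for all }j.
\end{equation}
For $A=\emptyset$, both sides of \eqref{eq:A} are zero. The forest $F$ has at
most $n^a$ subsets of size $a$, and $n\exp(-L)\le1/2$. So the probability that
\eqref{eq:A} fails for some $A$ is at most
\[
\sum_{a\ge1}2n^a\exp(-La)\le4n\exp(-L).
\]
If \eqref{eq:A} holds for every $A$, then \eqref{eq:good} follows from
Claim~\ref{cla:determined} by taking $A=\delta_{F^j}(S)$.
\end{proof}

\section{Iterating the Sparsifier Construction}\label{sec:iterate}

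\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=(d+7)\ln n$ and $M=1024\,nL/\eps^2$. First merge hyperedges with the same
vertex set by adding their weights. This takes $O(mn\log m)$ time by sorting,
changes no cut weight, and leaves at most $2^n$ hyperedges. Then perform the
following rounds, for $t=1,2,\dots$, with fresh signs in each.
\begin{quote}
Let $m_t$ be the current number of hyperedges. If $m_t\le M$, output the current
hypergraph and stop. Otherwise, find a $k_t$-forest packing of it, where
$k_t=\lfloor m_t/(2n)\rfloor$, and apply the halving step.
\end{quote}
Let $T$ be the number of halving steps. For $t\le T$ we have $m_t>M\ge2n$, and
so $k_t\ge m_t/(4n)$.

\emph{Size and time.} Round $t$ protects $\card K\le k_t(n-1)\le m_t/2$
hyperedges and keeps at most half of the others. Hence, whatever the signs are,
\[
m_{t+1}\le\card K+\tfrac12(m_t-\card K)\le\tfrac34m_t.
\]
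Since $m_1\le2^n$ and $(3/4)^3<1/2$, we have $T\le3n$. By
Theorem~\ref{thm:packing}, the rounds take
$\sum_tO(m_tn\log m)=O(mn\log m)$ time in total. The output has at most
$M=O(n\log n/\eps^2)$ hyperedges.

\emph{Accuracy.} Let $\eta_t=\sqrt{L/k_t}\le2\sqrt{nL/m_t}$. By
Theorem~\ref{thm:halving}, conditioned on the earlier rounds, round $t$ fails to
produce a $(1\pm\eta_t)$-approximate cut sparsifier of its input with
probability at most $8n^{-d-6}$. So the probability that some round fails is at
most $24n^{-d-5}\le n^{-d}$. Since $m_{T-s}\ge(4/3)^sM$ for $0\le s<T$,
\[
\sum_{t=1}^T\eta_t\le2\sqrt{\frac{nL}{M}}\;\sum_{s\ge0}\Big(\frac34\Big)^{s/2}
\le\frac{\eps}{16}\cdot8=\frac\eps2.
\]
If no round fails, the weight of each cut is therefore multiplied in total by a
factor between $\prod_t(1-\eta_t)\ge1-\eps/2$ and
$\prod_t(1+\eta_t)\le\exp(\eps/2)\le1+\eps$.
\end{proof}

\end{document}
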